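# Is the spectrum of a limit algebra an invariant? Two problems of Power

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a regular limit of digraph algebras having continuum many standard masas with pairwise non-isomorphic spectra. This answers Power's uniqueness problem in the negative, for both algebraic and norm-closed limits. We show that uniqueness does hold for algebraic limits of nest algebras, as Haworth and Power expected. We also prove that algebraically isomorphic triangular limit algebras have isomorphic spectra, and hence are completely isometrically isomorphic.

## 1. Introduction

A *digraph algebra* is a subalgebra of a matrix algebra that contains the diagonal matrices. A homomorphism is *star-extendible* if it extends to a \*-homomorphism of the generated C\*-algebras. It is *regular* if it is also a direct sum of multiplicity one homomorphisms.

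Given a direct system of digraph algebras with regular embeddings, one can choose matrix units so that each matrix unit is sent to a sum of matrix units. The closed limit $A$ is a *limit algebra*, and the limit $D$ of the diagonals is a *standard masa*. We call $A$ *triangular* if $A\cap A^*=D$. The graphs of the matrix units form a topological preorder $R(A,D)$ on the Gelfand space of $D$, called the *spectrum*.

The spectrum determines $A$ [14, Theorem 7.5]. Two problems from Power's 1992 monograph ask whether $A$ determines the spectrum.

**Problem 1** ([14]; see [7, §1]). Are any two standard masas of a limit algebra conjugate by a star-extendible automorphism? In particular, is the spectrum independent of the masa?

**Problem 2** ([14, Problem 7.8]; see [3]). Are algebraically isomorphic triangular limit algebras isometrically isomorphic?

### Previous results

Problem 1 is trivial for triangular algebras. It has a positive answer for AF C\*-algebras (Krieger [9]) and for their tensor products with a digraph algebra (Power [15, Theorem 4.1]). Donsig and Power [6] found two standard masas that are not conjugate by an *approximately inner* automorphism. Haworth and Power [7] record that the problem itself is open for both algebraic and closed limits.

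They also prove uniqueness for algebraic limits of any *functorial* family of embeddings, a notion recalled in §5. Regular embeddings between nest algebras with two or three atoms are functorial (Heffernan, Power; see [7, §4] and [16]). So are the order conserving embeddings of Hopenwasser and Power [8]. Haworth and Power expected the same for all regular embeddings of nest algebras [7, §4].

Donsig, Hudson and Katsoulis [3] proved that algebraic isomorphisms of limit algebras are continuous. They solved Problem 2 for algebras generated by their order preserving normalizers. A general solution was asserted in [5], but Donsig and Pitts [4, §1] report a serious gap in its proof, which they could not repair. They show that the C\*-envelopes are isomorphic and that the spectra are isomorphic as abstract relations. They obtain continuity of the latter isomorphism only under additional hypotheses.

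### New results

**Theorem A.** There is a locally finite-dimensional subalgebra $E$ of the CAR algebra with regular presentations indexed by the infinite binary sequences $s$, with the following property. If $A=\overline E$ and $D_s\subset A$ are the associated standard masas, then the spectra $R(A,D_s)$ are pairwise non-isomorphic, even as abstract preordered sets. For $s\ne s'$, no algebra automorphism of $A$ carries $D_s$ onto $D_{s'}$.

Star-extendible automorphisms of $E$ extend to $A$. So Problem 1 has a negative answer for both algebraic and closed limits.

**Theorem B.** Let $A_1\xrightarrow{\varphi}A_2\xrightarrow{\psi}A_3\xrightarrow{\rho}A_4$ be star-extendible homomorphisms between finite direct sums of finite-dimensional nest algebras. If $\psi\varphi$ and $\rho\psi$ are regular, then so is $\rho\psi\varphi$. Consequently the regular embeddings between such algebras form a functorial family. Two regular systems of such algebras have star-extendibly isomorphic algebraic limits if and only if their spectra are isomorphic.

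**Theorem C.** For triangular limit algebras $A$ and $B$, the following are equivalent.

1. $A$ and $B$ are isomorphic as complex algebras.
2. Their spectra are isomorphic as topological relations.
3. A \*-isomorphism $C^*(A)\to C^*(B)$ carries $A$ onto $B$.

More generally, a bounded isomorphism between triangular subalgebras of unital C\*-diagonals induces a topological isomorphism of their spectra.

### Method

Theorems A and B grow out of two ideas of Hopenwasser and Power. The first is that regularity is detected by the commutativity of certain projections attached to the blocks of an embedding [8, Theorem 2.4]. The second is that an intertwining can become regular after three consecutive maps are composed [8, Lemma 4.5].

For general digraph algebras, these projections form a quantum homomorphism in the sense of Mančinska and Roberson [11]. This lets us use the Mermin–Peres magic square [12]. Our posets adapt the quantum isomorphic graphs of Atserias et al. [2]. The role of the Pauli symmetries in Lemma 4.3 comes from Musto, Reutter and Verdon [13]. We prove everything we need about these objects.

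The proof of Theorem C is independent of the other two. It works in the atomic representation used in [4].

## 2. Coordinates

Limit algebras are taken to be unital. The pair $(C^*(A),D)$ is a C\*-diagonal, and we recall the facts we need in that generality [4, 10].

A unital C\*-diagonal has the form $(C,D)=(C_r^*(G;\Sigma),C(X))$. Here $G$ is an étale equivalence relation on a compact Hausdorff space $X$, and $\Sigma$ is a twist. The sum of the regular representations, one for each orbit, represents $C$ faithfully on $\ell^2(X)$, with $D$ acting by multiplication. The matrix $c(x,y)=\delta_x^*c\,\delta_y$ of $c\in C$ vanishes off $G$, and its modulus is continuous on $G$. In the AF case, a matrix unit acts as the 0–1 matrix of its graph.

For a closed algebra $A$ with $D\subset A\subset C$, the spectrum is the open subset
$$R(A,D)=\{(x,y): a(x,y)\ne0\text{ for some }a\in A\}$$
of $G$. We abbreviate it to $R(A)$, and write $x\le y$ for $(x,y)\in R(A)$.

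The notation $f\to x$ means that $f\in C(X)$, $0\le f\le1$, $f=1$ near $x$, and the support of $f$ shrinks to $x$.

**(F1)** *For $c\in C$, the function $x\mapsto\|\delta_x^*c\|$ is continuous.*

Its square is $\mathbb E(cc^*)$, where $\mathbb E:C\to D$ is the conditional expectation.

**(F2)** *For $c\in C$, we have $\|fcg\|\to|c(x,y)|$ as $f\to x$ and $g\to y$.*

By density, assume that $c$ is a finite sum of sections with compact supports in open bisections. A compact subset of $G$ that misses $(x,y)$ also misses a product neighbourhood of $(x,y)$. So $fcg$ is eventually zero or supported in a single bisection through $(x,y)$. On a bisection the norm is the supremum norm.

**(F3)** *If $(x,y)\in R(A)$, there is a contraction $v\in A$, supported in an open bisection $\{(z,\hat vz)\}$ through $(x,y)$, with $|v(z,\hat vz)|=1$ for $z$ near $x$.*

We call $v$ a *chart* at $(x,y)$. In the AF case, take a matrix unit. In general, choose $a\in A$ and a bisection-supported $n\in C$, both nonzero at $(x,y)$. By [1, Corollary 2.7], $\mathbb E(n^*a)$ lies in the closed convex hull of the elements $un^*au^*$, with $u\in D$ unitary. Since $nun^*\in D$, we get $n\mathbb E(n^*a)\in A$. This element is nonzero at $(x,y)$, and multiplying it by a suitable element of $D$ gives $v$.

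The graphs of $\hat v$ over small neighbourhoods of $x$ form a neighbourhood base of $(x,y)$ in $R(A)$.

**(F4)** *$R(A)$ is a preorder. It is a partial order if $A\cap A^*=D$.*

Transitivity follows by multiplying charts. Suppose that $v$ and $w$ are charts at $(x,y)$ and $(y,x)$. As $f\to x$, eventually $fw^*\in Dv$, so $fw^*\in A\cap A^*$. If $A\cap A^*=D$, this forces $x=y$.

We also use the automatic continuity theorem: *every algebra isomorphism between limit algebras is bounded* [3, Theorem 1.4].

## 3. Regularity as commutativity

Let $P$ be a finite connected poset. Let $V=\bigoplus_{x\in P}V_x$ be a finite-dimensional Hilbert space with nonzero coordinate projections $q_x$. Put
$$A(P;V)=\{a\in B(V):q_xaq_{x'}=0\text{ unless }x\le x'\}.$$
Every digraph algebra is a direct sum of such algebras, and nest algebras correspond to chains. We write $A(P)$ when every $V_x$ is one-dimensional.

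Let $\varphi:A(P;V)\to A(Q;V')$ be star-extendible, and let $r_y$, $y\in Q$, be the coordinate projections of $V'$. Write
$$\varphi(a)=W(a\otimes1_H)W^*$$
with $W:V\otimes H\to V'$ an isometry.

Each $r_y$ commutes with $\varphi(\bigoplus_xB(V_x))$, and in particular with $WW^*$. Therefore
$$W^*r_yW=\sum_xq_x\otimes u_{xy},$$
where the $u_{xy}$ are projections on $H$ with $\sum_yu_{xy}=1$. Call them the *coefficients* of $\varphi$. For $a=q_xaq_{x'}$ we have
$$r_y\varphi(a)r_{y'}=W(a\otimes u_{xy}u_{x'y'})W^*.\tag{1}$$
Hence
$$u_{xy}u_{x'y'}=0\quad\text{if }x\le x'\text{ and }y\not\le y'.\tag{2}$$
If $\psi$ has coefficients $v_{yz}$, then composing the two isometries shows that $\psi\varphi$ has coefficients
$$\sum_yu_{xy}\otimes v_{yz}.\tag{3}$$

**Lemma 3.1.** The map $\varphi$ is regular if and only if its coefficients commute.

*Proof.* The multiplicity one summands of the \*-extension are the maps $a\mapsto W(a\otimes p)W^*$, with $p$ a rank one projection. Such a summand sends $A(P;V)$ into $A(Q;V')$ exactly when $W(1\otimes p)W^*\in A(Q;V')$. This holds exactly when that projection commutes with every $r_y$, that is, when $p$ commutes with every $u_{xy}$. So $\varphi$ is regular exactly when $H$ has an orthonormal basis of common eigenvectors. ∎

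A product of two projections is a partial isometry exactly when they commute. By (1), the *local regularity* of [8] therefore says that $u_{xy}$ and $u_{x'y'}$ commute whenever $x$ and $x'$ are comparable. For a chain this is regularity, which is [8, Theorem 2.4]. The next section exploits posets for which the two conditions differ.

## 4. Proof of Theorem A

### 4.1. Two families of posets

Let $\sigma_0=1,\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and put $\sigma_{ab}=\sigma_a\otimes\sigma_b\in M_4$. Consider the square
$$\begin{matrix}\sigma_{10}&\sigma_{01}&\sigma_{11}\\ \sigma_{03}&\sigma_{30}&\sigma_{33}\\ \sigma_{13}&\sigma_{31}&\sigma_{22}\end{matrix}$$
Write $O_i$ for the entry in cell $i$, and call the rows and columns *lines*. Each $O_i$ is a real symmetric involution. The three entries of a line $\ell$ commute and have product $b_\ell1$. Here $b_\ell=-1$ for the third column, and $b_\ell=1$ for the other five lines.

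For $k\ge6$ and $t\in\{0,1\}$, let $P_k^t$ consist of the following $2^k$ points:

- 18 points $(i,\varepsilon)$, where $i$ is a cell and $\varepsilon=\pm1$;
- 24 points $(\ell,f)$, where $\ell$ is a line and $f:\ell\to\{\pm1\}$ satisfies $\prod_{i\in\ell}f(i)=(b_\ell)^t$;
- the 6 lines $\ell$;
- $2^k-51$ spare points;
- three points $\bot,\top',\top$.

The order is generated by
$$(i,f(i))<(\ell,f)<\ell\qquad(i\in\ell),$$
together with the requirements that $\bot$ is least, $\top$ is greatest, and $\top'$ lies above every other point except $\top$.

**Lemma 4.1.** Let $s=(s_j)_{j\ge6}$ be a binary sequence. If $P_k^t$ is isomorphic to a finite product of intervals taken from the posets $P_j^{s_j}$, then $s_k=t$.

*Proof.* We first show that $P_k^0\not\cong P_k^1$. The height of a point is the length of the longest chain from $\bot$ to it. The lines are the points of height 3, and the $(\ell,f)$ are the points of height 2. Consider the following property:

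> One can choose a point of height 2 below each point of height 3 so that the six chosen points have, in total, only nine points of height 1 below them.

This says that the six chosen functions $f$ are restrictions of one assignment of signs to the nine cells. For $t=0$, the constant assignment $1$ works. For $t=1$ none exists: the product of the nine signs would be $1$ when computed by rows and $-1$ when computed by columns.

Now $P_k^t$ has exactly one coatom. A product of finite intervals with two non-singleton factors has at least two. So $P_k^t$ is isomorphic to a single interval in some $P_j^{s_j}$.

The longest chains in each of our posets have six elements. A proper interval omits $\bot$ or $\top$, so its chains have at most five. Thus $P_k^t\cong P_j^{s_j}$. Counting points gives $j=k$, and then $s_k=t$ by the first part of the proof. ∎

### 4.2. Embeddings in both directions

Fix $k$ and write $P^t=P_k^t$. Partition each poset into *fibres*: the two points $(i,\pm1)$ for each cell, the four points $(\ell,f)$ for each line, and singletons for the remaining points. The fibres of $P^0$ and $P^1$ correspond in the obvious way.

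For $x\in P^0$ and $y\in P^1$, define a real symmetric projection $u_{xy}\in M_4$ as follows. It is $0$ unless $x$ and $y$ lie in corresponding fibres. It is $1$ for corresponding singletons. In the remaining cases,
$$u_{(i,\varepsilon),(i,\varepsilon')}=\frac{1+\varepsilon\varepsilon'O_i}{2},\qquad u_{(\ell,f),(\ell,f')}=\prod_{i\in\ell}\frac{1+f(i)f'(i)O_i}{2}.$$

Let $\Gamma$ be the set of the sixteen matrices $\sigma_{ab}$. For $g\in\Gamma$, define signs $\chi_g(i)$ by $gO_ig=\chi_g(i)O_i$. Their product along each line is $1$, because the product of the $O_i$ along a line is scalar. So $g$ defines an order automorphism of both posets by
$$g(i,\varepsilon)=(i,\chi_g(i)\varepsilon),\qquad g(\ell,f)=(\ell,\chi_gf),$$
with all other points fixed.

**Lemma 4.2.**

(a) $\sum_yu_{xy}=1=\sum_xu_{xy}$.

(b) If $u_{xy}u_{x'y'}\ne0$, then $x\le x'$ if and only if $y\le y'$.

(c) $gu_{xy}g=u_{gx,y}=u_{x,gy}$ for $g\in\Gamma$.

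*Proof.* (a) Only the four-point fibres need comment. If either $f$ or $f'$ is fixed, then $ff'$ runs through the four sign patterns with product $b_\ell$. The joint spectral projections of $(O_i)_{i\in\ell}$ for the other four patterns vanish.

(b) Each fibre is an antichain. If $x$ and $x'$ lie in the same fibre, then (a) shows that $x=x'$ exactly when $y=y'$.

For different fibres, the truth of $x\le x'$ depends only on the fibres, except when $x=(i,\varepsilon)$ and $x'=(\ell,f)$ with $i\in\ell$. In that case $y=(i,\varepsilon')$ and $y'=(\ell,f')$. A nonzero product forces $\varepsilon\varepsilon'=f(i)f'(i)$. Hence $\varepsilon=f(i)$ exactly when $\varepsilon'=f'(i)$.

(c) This is immediate from the formulas. ∎

By (a), the operator
$$U=\sum_{x,y}e_{yx}\otimes u_{xy}:\mathbb C^{P^0}\otimes\mathbb C^4\to\mathbb C^{P^1}\otimes\mathbb C^4$$
is unitary. Define $\varphi(a)=U(a\otimes1)U^*$ and $\psi(b)=U^*(b\otimes1)U$. Then
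$$\varphi(e_{xx'})=\sum_{y,y'}e_{yy'}\otimes u_{xy}u_{x'y'},\qquad\psi(e_{yy'})=\sum_{x,x'}e_{xx'}\otimes u_{xy}u_{x'y'}.$$
By (b), these maps restrict to unital star-extendible embeddings
$$\varphi:A(P^0)\to A(P^1)\otimes M_4,\qquad\psi:A(P^1)\to A(P^0)\otimes M_4.$$
Neither is regular, by Lemma 3.1. We now show that both composites are.

Identify $\mathbb C^4\otimes\mathbb C^4$ with the Hilbert–Schmidt space $M_4$, so that $(a\otimes b)m=amb^{\mathsf T}$. Then $\Gamma$ is an orthogonal basis. Let $p_g\in M_{16}$ be the projection onto $\mathbb Cg$, and put $\alpha_g(e_{xx'})=e_{gx,gx'}$.

**Lemma 4.3.** On their respective domains, both $(\psi\otimes\mathrm{id})\varphi$ and $(\varphi\otimes\mathrm{id})\psi$ are given by
$$a\longmapsto\sum_{g\in\Gamma}\alpha_g(a)\otimes p_g.\tag{4}$$

*Proof.* The first composite sends $a$ to $W(a\otimes1\otimes1)W^*$, where
$$W=U_{12}^*U_{13}=\sum_{z,x\in P^0}e_{zx}\otimes\sum_yu_{zy}\otimes u_{xy}.$$
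Since $u_{xy}^{\mathsf T}=u_{xy}$, Lemma 4.2 gives
$$\Big(\sum_yu_{zy}\otimes u_{xy}\Big)g=\sum_yu_{zy}\,g\,u_{xy}=\sum_yu_{zy}u_{gx,y}\,g=\delta_{z,gx}\,g.$$
Thus $W=\sum_g\big(\sum_xe_{gx,x}\big)\otimes p_g$, which gives (4).

For the second composite, the $(z,y)$ entry of $U_{12}U_{13}^*$ is $\sum_xu_{xz}\otimes u_{xy}$. It sends $g$ to $\sum_xu_{xz}u_{x,gy}\,g=\delta_{z,gy}\,g$, and (4) follows in the same way. ∎

### 4.3. One algebra with two spectra

Let $E_k$ be the algebraic limit of
$$A(P^0)\xrightarrow{\varphi}A(P^1)\otimes M_4\xrightarrow{\psi\otimes\mathrm{id}}A(P^0)\otimes M_4^{\otimes2}\xrightarrow{\varphi\otimes\mathrm{id}}A(P^1)\otimes M_4^{\otimes3}\longrightarrow\cdots.$$
Each poset is connected and has $2^k$ points, so $E_k$ generates the CAR algebra.

For $t=0,1$, the terms involving $P^t$ form a cofinal subsystem $\mathcal S_k^t$. Use the normalized basis $\Gamma$ in each new factor $M_{16}$. By (4), matrix units then go to sums of matrix units. So both subsystems are regular presentations of $E_k$.

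The *reduction* of a preordered set is the poset obtained by identifying $x$ and $y$ whenever $x\le y\le x$.

**Lemma 4.4.** The reduction of the spectrum of $\mathcal S_k^t$ is a disjoint union of mutually incomparable copies of $P_k^t$.

*Proof.* A point of the Gelfand space is a sequence $\omega=(x,j,g_1,g_2,\dots)$ with $x\in P^t$, $1\le j\le4^t$ and $g_n\in\Gamma$. The index $j$ accounts for the initial factor $M_4$ when $t=1$.

After $n$ steps, $\omega$ lies under a diagonal matrix unit whose poset coordinate is $g_n(\cdots g_1(x))$. Products of the $g_n$ below denote such compositions of automorphisms. By (4), $\omega\le\omega'$ exactly when, for all large $n$,
$$g_n=g_n'\quad\text{and}\quad g_n\cdots g_1x\le g_n'\cdots g_1'x'.$$

Fix a sequence $(h_n)$ in $\Gamma$, and consider the points with $g_n=h_n$ eventually. For such a point,
$$\pi(\omega)=(h_n\cdots h_1)^{-1}g_n\cdots g_1x$$
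is independent of $n$ for large $n$. The map $\pi$ is onto $P^t$, and $\omega\le\omega'$ exactly when $\pi(\omega)\le\pi(\omega')$. Points with different tails are incomparable. ∎

Since $P_k^0$ and $P_k^1$ are connected and non-isomorphic, this already answers Problem 1.

### 4.4. Continuum many spectra

Let $E=\bigotimes_{k\ge6}E_k$ be the algebraic infinite tensor product. Let $A$ be its closure in $\bigotimes_kC^*(E_k)$, which is again the CAR algebra.

Given $s=(s_k)_{k\ge6}$, form the system whose $n$th algebra is the tensor product, over $6\le k\le n$, of the $n$th algebras of $\mathcal S_k^{s_k}$. This is a regular presentation of $E$. Let $D_s$ be its standard masa.

The Gelfand space of $D_s$ is the product of the spaces in Lemma 4.4. We have $(\omega_k)\le(\omega_k')$ exactly when $\omega_k\le\omega_k'$ for all $k$, and $\omega_k=\omega_k'$ for all but finitely many $k$.

It follows that every interval in the reduction of $R(A,D_s)$ is a finite product of intervals from the posets $P_k^{s_k}$. Each $P_k^{s_k}$ occurs as such an interval, by varying only the $k$th coordinate. By Lemma 4.1,
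$$P_k^t\text{ occurs as an interval in the reduction of }R(A,D_s)\iff s_k=t.$$
Hence the abstract preordered set $R(A,D_s)$ determines $s$.

Finally, suppose that an algebra automorphism $\theta$ of $A$ carries $D_s$ onto $D_{s'}$. It is bicontinuous by automatic continuity, and its restriction to $D_s$ comes from a homeomorphism of Gelfand spaces. By (F2), $x\le y$ exactly when $\|fag\|$ fails to tend to $0$ for some $a\in A$, as $f\to x$ and $g\to y$. This condition is preserved by $\theta$ and $\theta^{-1}$. So the two preorders are isomorphic, and $s=s'$. This proves Theorem A. ∎

## 5. Proof of Theorem B

We attach two linear maps to each homomorphism. Both are multiplicative under composition, and they agree exactly when the homomorphism is regular.

First let $\varphi$ be a star-extendible map between nest algebras with chains $P$ and $Q$, with coefficients $u_{xy}$ on $H$. Let $H_{xy}$ be the range of the projection
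$$p_{xy}=\sum_{t\le y}u_{xt}.$$
These subspaces increase with $y$. By (2), they decrease with $x$.

Let $\chi_{yy'}$ be the indicator function of $\{(t,t'):t\le y,\ t'\le y'\}$. These functions form a basis of $\mathbb R^{Q\times Q}$. Let $\mathcal K_Q$ be the cone of their nonnegative combinations. Define linear maps $T_\varphi,N_\varphi:\mathbb R^{Q\times Q}\to\mathbb R^{P\times P}$ by
$$(T_\varphi\chi_{yy'})(x,x')=\operatorname{Tr}(p_{xy}p_{x'y'}),\qquad(N_\varphi\chi_{yy'})(x,x')=\dim(H_{xy}\cap H_{x'y'}).$$

We use the standard fact behind the Bruhat decomposition: for any two chains of subspaces of a finite-dimensional space, there is a basis such that every subspace in either chain is spanned by basis vectors. Call such a basis *adapted*. It need not be orthogonal.

**Lemma 5.1.**

(a) $T_\varphi$ sends nonnegative functions to nonnegative functions.

(b) $N_\varphi\mathcal K_Q\subset\mathcal K_P$.

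(c) $(T_\varphi-N_\varphi)h\ge0$ for $h\in\mathcal K_Q$. Moreover, $T_\varphi=N_\varphi$ if and only if $\varphi$ is regular.

(d) $T_{\psi\varphi}=T_\varphi T_\psi$ and $N_{\psi\varphi}=N_\varphi N_\psi$.

*Proof.* (a) We have
$$(T_\varphi h)(x,x')=\sum_{y,y'}\operatorname{Tr}(u_{xy}u_{x'y'})\,h(y,y'),\tag{5}$$
and these traces are nonnegative.

(b) Fix $y,y'$. Take a basis adapted to the decreasing chains $(H_{xy})_x$ and $(H_{x'y'})_{x'}$. For each basis vector, the pairs $(x,x')$ for which it lies in $H_{xy}\cap H_{x'y'}$ form a product of two initial segments, possibly empty. The function $N_\varphi\chi_{yy'}$ is the sum of the indicators of these sets.

(c) For projections $p,p'$, the eigenvalues of $pp'p$ lie in $[0,1]$, and the eigenspace for $1$ is $pH\cap p'H$. Thus
$$\operatorname{Tr}(pp')\ge\dim(pH\cap p'H).$$
Equality holds exactly when $pp'p$ is a projection, that is, when $p$ and $p'$ commute. The $p_{xy}$ and the $u_{xy}$ have the same span, so Lemma 3.1 applies.

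(d) The formula for $T$ follows from (3) and (5).

For $N$, fix $x,x'$. Choose a basis $(e_i)$ of $H$ adapted to $(H_{xy})_y$ and $(H_{x'y})_y$. Let $y_i$ and $y_i'$ be the least indices with $e_i\in H_{xy_i}$ and $e_i\in H_{x'y_i'}$. Checking on the functions $\chi_{yy'}$ gives
$$(N_\varphi h)(x,x')=\sum_ih(y_i,y_i').\tag{6}$$

Let $L_{yz}$ and $M_{xz}$ be the subspaces attached in the same way to $\psi$ and $\psi\varphi$. By (3), and because $L_{yz}$ decreases with $y$,
$$M_{xz}=\bigoplus_yu_{xy}H\otimes L_{yz}=\sum_yH_{xy}\otimes L_{yz}=\bigoplus_ie_i\otimes L_{y_iz}.$$
The last direct sum is algebraic. Likewise $M_{x'z'}=\bigoplus_ie_i\otimes L_{y_i'z'}$. Hence
$$\dim(M_{xz}\cap M_{x'z'})=\sum_i\dim(L_{y_iz}\cap L_{y_i'z'}).$$
By (6), the right side is $(N_\varphi N_\psi\chi_{zz'})(x,x')$. ∎

For direct sums of nest algebras, take the direct sums of the function spaces and of the cones. Let $T_\varphi$ and $N_\varphi$ be the block matrices formed from the maps between individual summands. Traces and dimensions add under direct sums of homomorphisms, so Lemma 5.1 remains valid.

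*Proof of Theorem B.* Since $\psi\varphi$ is regular,
$$0=T_\varphi T_\psi-N_\varphi N_\psi=T_\varphi(T_\psi-N_\psi)+(T_\varphi-N_\varphi)N_\psi.$$
By (a), (b) and (c), each of the two terms on the right sends the cone associated with $A_3$ to nonnegative functions. Both terms therefore vanish on that cone, which spans the space. In particular,
$$T_\varphi N_\psi=N_\varphi N_\psi.$$
Since $\rho\psi$ is regular, $T_\psi T_\rho=N_\psi N_\rho$. Therefore
$$T_\varphi T_\psi T_\rho=T_\varphi N_\psi N_\rho=N_\varphi N_\psi N_\rho,$$
and $\rho\psi\varphi$ is regular.

A family $\mathcal F$ is *functorial* [7, Definition 3.1] if the following holds. In every commuting star-extendible intertwining of two $\mathcal F$-systems, each crossover map can be composed with subsequent ones to give a crossover map in $\mathcal F$. In our situation any two consecutive crossover maps compose to a regular map, so any three do. This proves functoriality.

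For a functorial family of regular embeddings, a star-extendible isomorphism of algebraic limits can be replaced by one matching the standard masas of the two systems. The spectrum is then a complete invariant [7, Theorems 3.7 and 4.1]. This gives the last assertion. ∎

## 6. Proof of Theorem C

Let $A$ and $B$ be closed subalgebras of unital C\*-diagonals, with self-adjoint parts equal to the respective diagonals. Let $\theta:A\to B$ be a bounded isomorphism, and put $K=\max(\|\theta\|,\|\theta^{-1}\|)\ge1$.

Steps 1–3 establish, in the form we need, the isomorphism of abstract relations due to Donsig and Pitts [4]. Step 4 proves its continuity.

### Step 1. Identifying the spaces

By antisymmetry (F4), for $a,a'\in A$,
$$(aa')(x,x)=\sum_za(x,z)a'(z,x)=a(x,x)a'(x,x).$$
So $a\mapsto a(x,x)$ is a character of $A$.

Conversely, a character $\tau$ restricts on $D$ to evaluation at some point $x$. With $a_0=a-a(x,x)1$, (F2) gives $\tau(a_0)=\tau(fa_0f)\to0$ as $f\to x$. Hence $\tau(a)=a(x,x)$.

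Thus the character space of $A$ is homeomorphic to the Gelfand space of its diagonal, and likewise for $B$. We use $\theta$ to identify the two spaces. Both algebras now act on $\ell^2(X)$ and contain $C(X)$, and
$$\theta(a)(x,x)=a(x,x).\tag{7}$$
Note that $\theta(f)$ need not be diagonal for $f\in C(X)$.

### Step 2. Rank one idempotents

The restriction of $\theta$ to $C(X)$ is similar to a \*-representation, since bounded representations of abelian groups are unitarizable. By the spectral theorem, $\theta(f)$ converges \*-strongly to an idempotent $F_x$ as $f\to x$. It satisfies $\|F_x\|\le K$ and
$$\theta(d)F_x=F_x\theta(d)=d(x)F_x\qquad(d\in C(X)).$$
The matrix of $F_x$ is supported in $R(B)$, and $F_x(x,x)=1$ by (7).

If $a(x,x)=0$, then $F_x\theta(a)F_x=F_x\theta(faf)F_x\to0$ by (F2). Together with (7), this gives
$$F_xbF_x=b(x,x)F_x\qquad(b\in B).$$
Take $b=f\in C(X)$ and let $f\to x$. Then $f$ converges strongly to $\delta_x\delta_x^*$. Hence
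$$F_x=\xi_x\eta_x,\qquad\text{where }\xi_x=F_x\delta_x,\quad\eta_x=\delta_x^*F_x.$$
The column $\xi_x$ and the row $\eta_x$ have norm at most $K$. They satisfy
$$\xi_x(x)=\eta_x(x)=1,\qquad\theta(d)\xi_x=d(x)\xi_x,\qquad\xi_x(z)\ne0\Rightarrow(z,x)\in R(B).\tag{8}$$

### Step 3. The relations agree as sets

For $x,y\in X$, consider the functional on $A$ given by
$$L(a)=\eta_x\theta(a)\xi_y=\lim_{f\to x,\ g\to y}\theta(fag)(x,y).$$
It has norm at most $K$. By (F2), it vanishes whenever $a(x,y)=0$.

Suppose that $(x,y)\in R(B)$, and let $w\in B$ be a chart there. Then
$$L(\theta^{-1}(fwg))=\eta_xfwg\,\xi_y\to w(x,y),$$
so $\|L\|\ge1/K$. In particular, $(x,y)\in R(A)$. By symmetry, $R(A)=R(B)$ as sets. Write $\le$ for this common partial order.

For $x\le y$, the functional $a\mapsto a(x,y)$ has norm one on $A$, by (F3). Therefore
$$\eta_x\theta(a)\xi_y=c(x,y)\,a(x,y),\qquad K^{-1}\le|c(x,y)|\le K.\tag{9}$$

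### Step 4. The topologies agree

Fix $x\le y$, and choose charts $v\in A$ and $w\in B$ at $(x,y)$. We show that $\hat v=\hat w$ near $x$.

For $z$ near $x$, put $\kappa(z)=c(z,\hat vz)\,v(z,\hat vz)$. Then $K^{-1}\le|\kappa(z)|\le K$. We claim that
$$\theta(v)\xi_{\hat vz}=\kappa(z)\xi_z.\tag{10}$$
If $f=1$ near $z$, then $(1-f)vg=0$ eventually as $g\to\hat vz$. By (8), $\theta(1-f)\theta(v)\xi_{\hat vz}=0$. Letting $f\to z$ gives
$$\theta(v)\xi_{\hat vz}=F_z\theta(v)\xi_{\hat vz}=\xi_z\,\eta_z\theta(v)\xi_{\hat vz}.$$
Now (10) follows from (9).

Let $\varepsilon=1/(8K^4)$. We make three choices, in this order.

*First,* as $h\to x$ we have $\eta_xh\to\delta_x^*$ in norm. Fix such an $h\in C(X)\subset B$ with $\|\eta_xh-\delta_x^*\|<\varepsilon$. Put
$$a=\theta^{-1}(hw),\qquad\lambda=a(x,y)/v(x,y).$$

*Second,* the element $a-\lambda v$ vanishes at $(x,y)$, and $\delta_x^*\theta(f)\to\eta_x$ in norm as $f\to x$. By (F2), we can fix $f$ and $g$, equal to $1$ near $x$ and $y$ respectively, such that
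$$\|f(a-\lambda v)g\|<\varepsilon,\qquad\|\delta_x^*(\theta(f)h-1)\|<\varepsilon.$$

*Third,* apply (F1) to $\theta(f)h-1\in B$. This gives a neighbourhood $\Omega$ of $x$, on which both charts have modulus one, such that for $z\in\Omega$,
$$f(z)=g(\hat vz)=1,\qquad\|\delta_z^*(\theta(f)h-1)\|<\varepsilon.$$

For $z\in\Omega$, equations (8) and (10) give
$$\delta_z^*\,\theta\big(f(a-\lambda v)g\big)\,\xi_{\hat vz}=\delta_z^*\theta(f)hw\,\xi_{\hat vz}-\lambda\kappa(z).$$
The left side has modulus at most $K^2\varepsilon$. The first term on the right is within $K\varepsilon$ of
$$\delta_z^*w\,\xi_{\hat vz}=w(z,\hat wz)\,\xi_{\hat vz}(\hat wz).$$
Consequently
$$\big|w(z,\hat wz)\,\xi_{\hat vz}(\hat wz)-\lambda\kappa(z)\big|\le2K^2\varepsilon=\frac1{4K^2}\qquad(z\in\Omega).\tag{11}$$

At $z=x$ we have $\hat vx=\hat wx=y$, so the first term in (11) has modulus $1$. Hence $|\lambda|\ge3/(4K)$, and so
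$$|\lambda\kappa(z)|\ge\frac3{4K^2}\qquad(z\in\Omega).$$
Now (11) forces $\xi_{\hat vz}(\hat wz)\ne0$. By (8),
$$\hat wz\le\hat vz\qquad(z\in\Omega).$$

The same argument, applied to $\theta^{-1}$ with $v$ and $w$ interchanged, gives $\hat vz\le\hat wz$ for $z$ near $x$. By antisymmetry, $\hat v=\hat w$ near $x$.

By (F3), the two topologies therefore have a common neighbourhood base at $(x,y)$. So $R(A)=R(B)$ as topological relations. This proves the assertion about C\*-diagonals.

### Step 5. Limit algebras

For triangular limit algebras, automatic continuity and Steps 1–4 give (1)⇒(2).

A limit algebra acting on $\ell^2(X)$ is the closed span of the 0–1 matrices of the compact open bisections in its spectrum. An isomorphism of spectra therefore gives a permutation unitary carrying $A$ onto $B$. This proves (2)⇒(3), as in [14, Theorem 7.5]. The implication (3)⇒(1) is trivial. ∎

The theorem for nonunital triangular limit algebras follows by adjoining units.

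**Scope.** Theorem B concerns algebraic limits. We do not decide uniqueness of standard masas for norm-closed limits of nest algebras. Nor do we decide whether algebraically isomorphic non-triangular limit algebras are isometrically isomorphic. Theorem A shows that the spectrum is not an invariant in that generality.
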